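\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks
\begin{document}
\title{On the Escape Rate of Static Sorting Rules:\\
Sorting with $o(n\log^2 n)$ independent random comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A static sorting rule repeatedly draws a pair of array positions from a
fixed distribution and puts the two entries in order. The best known rule
takes order $n\log^2 n$ steps, and Olesker-Taylor asked whether every static
rule needs that many on some input. We show that the answer is no: there is a
static rule that sorts any given input with high probability in
$O(n(\log n)^{3/2}\log\log n)$ steps. The proof treats the local densities of
a zero-one input as a polarizing process and bounds the rate at which they
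escape to $0$ and $1$.
\end{abstract}

\section{Introduction and main result}
A \emph{comparator} $(x,y)$, with $x<y$, puts the entries in positions $x$ and
$y$ of an array in increasing order. A \emph{static rule} is a probability
distribution on comparators. At every step one comparator is drawn from it,
independently of the past, and applied.

Olesker-Taylor \cite{OT} introduced this model. He showed that the
\emph{harmonic rule}, which gives $(x,y)$ a weight proportional to $1/(y-x)$,
sorts $n$ entries in $O(n\log^2 n)$ steps.\footnote{We write $\log$ for the
binary logarithm and $\ln$ for the natural one. Throughout, $n$ is
sufficiently large and implied constants are absolute.} He asked whether every
static rule needs $\Omega(n\log^2 n)$ steps on some input. Bierwirth, Doerr and
Lengler \cite{BDL} recently proved this lower bound for distance-unbiased rules
and left the general question open. If comparators may follow a prescribed
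schedule, then $O(n\log n)$ of them suffice \cite{AKS}. A static rule, however,
has no clock with which to separate one stage of an algorithm from the next.

Sorting resembles polarization. Replace the large entries by
ones and the small entries by zeros, and record the density of ones in each
block of the array. Sorting drives these densities to $0$ and $1$. Hassani,
Alishahi and Urbanke \cite{HAU} studied the speed of such a convergence, the
\emph{escape rate}, for random compositions of $z\mapsto z^2$ and
$z\mapsto 2z-z^2$. (The same two maps describe a comparator acting on
independent bits \cite{LP}.) Their analysis rests on three facts. A long
composition is nearly a step function, so it has a \emph{threshold point}.
Conservation of the mean determines the law of this point. Finally, the maps
contract when they are run in reverse. Our networks of comparators have
analogous properties, and we use them to raise the escape rate of sorting.

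It is convenient to work in continuous time. A \emph{rule} then assigns a rate
to each comparator, and the comparators fire according to independent Poisson
processes. Put $\lambda=\sqrt{\log n}$. The main step is the following.

\begin{lemma}\label{level}
Let $2^\lambda<m\le n$. There are disjoint intervals of a common length
$g\le m^{1-1/203}$ in an array of length $m$, and a rule of total rate
$O(m(\log m+\lambda))$, with the following properties. No comparator of the
rule has both ends in the same interval. Start from any zero-one array, and let
arbitrary further comparators act inside the intervals. Then after time
$O(\sqrt{\log m}\,\log\log m+\lambda)$, with probability at least $1-n^{-3}$,
the array is sorted except possibly for the order inside one interval.
\end{lemma}

Applying the lemma recursively answers the question of \cite{OT} in the
negative.

\begin{theorem}\label{main}
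There is a static rule on $n$ positions which, for every initial permutation,
sorts the array within
\[
O\bigl(n(\log n)^{3/2}\log\log n\bigr)
\]
steps with probability at least $1-1/n$.
\end{theorem}

The constants are very large. We do not determine the optimal order, which
lies between $n\log n$ and this bound.

The rule contains two tree-shaped networks. Each removes ones from the blocks
to the left of its threshold point and delivers them to the blocks on the
right. The first responds \emph{linearly} to the densities. It is slow, but
conservation forces its threshold point to be almost exactly right, so it makes
the misplaced entries sparse. The second \emph{saturates}: it takes about the
same flux from every block that is not nearly empty. Its threshold point can be
far off, but it essentially preserves sparsity, and it removes sparse errors
very quickly.

Several tools come from elsewhere. A tree that sends stray entries back towards
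the root appears in \cite{AKS}, and long paths below the leaves are used to
suppress errors in \cite{FRPU}. The passage from the random process to a
differential equation follows Kurtz \cite{Kurtz}, combined with the principle
that monotone conservative dynamics contract the $\ell^1$ distance \cite{CT}.

Section~\ref{defs} constructs the rule and states the auxiliary lemmas.
Section~\ref{proofs} derives Lemma~\ref{level} and Theorem~\ref{main} from
them. The auxiliary lemmas are proved in Section~\ref{app}.

\section{Definitions, notations and preliminary lemmas}\label{defs}
Until the proof of Theorem~\ref{main}, all arrays consist of zeros and ones.
A comparator either does nothing or moves a one to the right.

\subsection{Groups, gaps and bundles}
Fix $m$ as in Lemma~\ref{level}. Let $B=2^d$ be the largest power of two with
$B^{202}\le m$, and put
\[
g=\lfloor(1-B^{-38})m/B\rfloor,\quad D=\lceil\sqrt d\,\rceil,\quad
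K=D^2,\quad \ell=2^D,\quad \eta=B^{-12}.
\]
Then $B^{200}\le g\le m^{1-1/203}$, and $B$ exceeds any fixed power of
$\log n$. Divide the array into consecutive intervals
\[
S_0,\ G_1,\ S_1,\ \dots,\ G_B,\ S_B .
\]
The \emph{groups} $G_i$ have length $g$ and are the intervals of
Lemma~\ref{level}. The \emph{gaps} $S_i$ hold the remaining positions, whose
number lies between $gB^{-37}$ and $2gB^{-37}$. Their individual lengths are
chosen in Definition~\ref{rule}.

Let $\rho_i$ be the density of ones in $G_i$. Set $\rho_i=0$ for $i\le0$ and
$\rho_i=1$ for $i>B$, and write $\delta_i=\rho_{i+1}-\rho_i$. The \emph{excess}
at a boundary between two positions is the smaller of the number of ones on its
left and the number of zeros on its right. It drops by one whenever a one
crosses that boundary, and it never increases. Let $gz_b$ be the excess at the
right end of $G_b$, and let $z_0=0$.

If a set $X$ of positions lies to the left of a set $Y$, the \emph{bundle}
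$X\to Y$ of rate $r$ gives every comparator in $X\times Y$ the rate
$r/(|X||Y|)$. When the two densities are $x$ and $y$, it moves ones at rate
$rx(1-y)$, whatever the order inside $X$ and $Y$.

We also need the bound for the harmonic rule \cite{OT}, in the following form.

\begin{lemma}[Harmonic rule]\label{harmonic}
On an array of length at most $n$, let every comparator $(x,y)$ have rate at
least $\lambda/(y-x)$. Then any zero-one input is sorted after time
$O(\lambda)$ with probability at least $1-n^{-4}$.
\end{lemma}

\subsection{The two trees and their threshold points}
A \emph{network} is a directed graph with a rate on each edge. Its vertices are
the groups and some further \emph{nodes}, each of which is assigned to a gap.
Every node has a density in $[0,1]$, denoted by the same letter as the node.
An edge $x\to y$ of rate $r$ carries the \emph{flux} $rx(1-y)$. Given $\rho$, a
\emph{steady state} is a choice of node densities for which inflow equals
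outflow at every node. One exists by Brouwer's theorem, since adding a small
multiple of the net inflow maps the cube of node densities into itself.

\begin{definition}\label{trees}
Take a complete binary tree with leaves $1,\dots,B$. Below leaf $i$ hang a path
of $3d$ further vertices, ending in $Z_i$. For a vertex $I$ of the binary tree
let $|I|$ be the number of leaves in its subtree, and on the paths let $|I|=1$.
Each vertex $I$ has an \emph{entry node} $a_I$ and an \emph{exit node} $u_I$.
The edges are
\begin{align*}
&a_P\to a_I,\quad u_I\to u_P &&\text{of rate }16|I|,\text{ if $P$ is the parent of $I$},\\
&a_I\to u_I &&\text{of rate }2^{11}|I|,\\
&u_I\to a_{I'} &&\text{of rate }2^{11}|I|,\text{ if $I'$ is the right sibling of $I$}.
\end{align*}
We complete two separate copies of this graph.

\emph{The linear tree.} For each $i$ add a node $p_i$, with edges $G_i\to p_i$
and (if $i<B$) $p_i\to G_{i+1}$ of rate $1$. Add an \emph{outlet} with nodes
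$x_0=p_i,\ y_0,\ x_1,\dots,y_{D-1},\ x_D=u_{Z_i}$. For $0\le j<D$ it has the edges
\[
x_j\to y_j\ \text{of rate }\alpha_j,\qquad
y_j\to x_j\ \text{ and }\ y_j\to x_{j+1}\ \text{of rate }D\alpha_j,
\]
where $\alpha_j=40(1-1/D)^{-j}\le160$. Add an \emph{inlet}, which is a second
such chain starting at $p_i$, with $a_{Z_i}$ in place of $u_{Z_i}$ and all edges
reversed. All these nodes are assigned to $S_i$.

\emph{The saturating tree.} For each $i$ add an outlet
$G_i\to x_0\to x_1\to\dots\to x_{D+1}=u_{Z_i}$ with rates $K,1,D,\dots,D$ and
nodes in $S_i$. Add an inlet, the reversed copy leading from $a_{Z_i}$ to $G_i$,
with nodes in $S_{i-1}$.

Suppose $I$ covers the leaves $i,\dots,j$, where $i=j$ on the path below leaf
$i$. Then $u_I$ is assigned to $S_j$. The node $a_I$ is assigned to $S_i$ in the
linear tree and to $S_{i-1}$ in the saturating tree.
\end{definition}

Every edge points to the right or joins two nodes of the same gap. Each tree has
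$O(Bd)$ nodes, all of bounded degree, and its rates sum to $O(Bd)$.

In the linear tree, the net flux from the groups into $p_i$ is
\begin{equation}\label{phi}
\phi_i=\rho_i(1-p_i)-p_i(1-\rho_{i+1})=\rho_i-p_i+p_i\delta_i .
\end{equation}
Let $f_i$ be the net flux from $G_i$ into the saturating tree, and put
\[
J(s)=\Bigl(1-\frac2D\Bigr)\frac{Ks}{1+Ks}.
\]

\begin{lemma}[Every steady state has a threshold point]\label{threshold}
Fix $\rho\in[0,1]^B$ and a steady state of each tree.
\begin{enumerate}
\item[(a)] We have $\sum_i\phi_i=0$, and there is $c\in\{1,\dots,B\}$ such that
\begin{align*}
p_i&\le\frac{\rho_i}{10}+\eta, &
\Bigl|p_i-\frac{\phi_i}{20}\Bigr|&\le\frac{\rho_i}{\ell}+\eta &&(i<c),\\
1-p_i&\le\frac{1-\rho_{i+1}}{10}+\eta, &
\Bigl|p_i-1-\frac{\phi_i}{20}\Bigr|&\le\frac{1-\rho_{i+1}}{\ell}+\eta &&(i>c).
\end{align*}
\item[(b)] We have $\sum_if_i=0$ and $|f_i|\le1$, and there is
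$c'\in\{1,\dots,B\}$ such that
\begin{align*}
J(\rho_i)-\eta&\le f_i\le K\rho_i &&(i<c'),\\
J(1-\rho_i)-\eta&\le -f_i\le K(1-\rho_i) &&(i>c').
\end{align*}
If $c'\notin\{i,i+1\}$, then
$|f_{i+1}-f_i|\le2K|\delta_i|+2|f_i|/\ell+\eta$.
\end{enumerate}
\end{lemma}

\subsection{The rule and the evolution of the densities}
Comparators only move ones to the right, whereas the linear tree has directed
cycles inside the gaps. We realize these by unrolling each gap many times. Put
$Q=B^{20}$, $w=\lfloor gB^{-60}\rfloor$ and $\theta=gB^{-6}$.

\begin{definition}\label{rule}
For each node of the two trees reserve $Q$ disjoint sets of $w$ positions in its
gap. These are its \emph{pools}, numbered $1,\dots,Q$. Inside a gap, all pools
numbered $q$ precede all pools numbered $q+1$. The first position $\bot_i$ and
the last position $\top_i$ of $S_i$ are distinct and lie in no pool. The rest of
$S_i$ is its \emph{interior}. There are at most $B^{22}$ pools, so the gaps have
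enough room; spare positions go into any interior. The rule has three parts.
\begin{enumerate}
\item[(R1)] \emph{Smoothing.} For $0<j-i\le\ell$ there is a bundle
$G_i\to G_j$ of rate $16Kg/\ell$.
\item[(R2)] \emph{Trees.} A network edge of rate $r$ is replaced by bundles of
rate $rg/Q$. If it joins nodes of the same gap, they lead from pool $q$ of its
tail to pool $q+1$ of its head, for $q<Q$. Otherwise they lead from pool $q$ to
pool $q$, for $q\le Q$, where every ``pool'' of a group means the group itself.
\item[(R3)] \emph{Finishing.} For each gap $S_i$ there are, whenever the groups
named exist:
\begin{itemize}
\item two \emph{collectors} $G_i\to\{\bot_i\}$ and $\{\top_i\}\to G_{i+1}$ of
rate $\lambda g$;
\item bundles of rate $\theta$ from $\bot_i$ to $\top_i$, from $\bot_i$ to each
group on its right, and to $\top_i$ from each group on its left;
\item bundles of rate $\lambda$ from each position of $S_i\setminus\{\bot_i\}$
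to each group on its right, and to each position of $S_i\setminus\{\top_i\}$
from each group on its left;
\item comparators $(\bot_i,x)$ and $(x,\top_i)$ of rate $\lambda$ for every
interior $x$, and $(x,y)$ of rate $\lambda/(y-x)$ for all interior $x<y$.
\end{itemize}
\end{enumerate}
\end{definition}

The total rate is $O(m(d+\lambda))$, and no comparator has both ends in one
group. Groups are accessed only through bundles, so comparators acting inside
the groups affect none of the estimates below.

Put $\rho_i^{\pm}=\frac1\ell\sum_{j=1}^{\ell}\rho_{i\pm j}$ and $p_0=0$, and
define
\[
H_i=(1-\rho_i)\rho_i^--\rho_i(1-\rho_i^+),\qquad
T_i=(1-\rho_i)p_{i-1}+\rho_ip_i-\rho_i .
\]
Thus $16KH_i$ is the net flux into $G_i$ from (R1), and $T_i$ is the net flux
into $G_i$ from the linear tree. Record $\rho_i$ and $z_b$ at the multiples of
$\Delta=B^{-20}$ and interpolate linearly to obtain $\rho_i(t)$ and $z_b(t)$.

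\begin{lemma}[Evolution of the densities]\label{fluid}
For any input, the following holds with probability at least $1-e^{-B}$. For
almost every $t\le B$ there are $p_i\in[0,1]$, $f_i$, $c$ and $c'$ which satisfy
the conclusions of Lemma~\ref{threshold} for $\rho(t)$, up to a further error
$\eta$ in each relation, and for which
\begin{align}
\dot\rho_i&=16KH_i+T_i-f_i+e_i,\qquad \sum_i|e_i|=O(B^{-4}),\label{ode}\\
-\dot z_b&\ge\sum_{i\le b}f_i-\eta\qquad(1\le b\le B).\label{cross}
\end{align}
\end{lemma}

\begin{lemma}[Finishing]\label{finish}
Start from an array with $z_b\le B^{-8}$ for all $b$. After time $O(\lambda)$,
with probability $1-O(n^{-4})$, it is sorted except possibly for the order
inside one group.
\end{lemma}

\section{Proof of the main results}\label{proofs}
\subsection{Proof of Lemma~\ref{level}}
We work on the event of Lemma~\ref{fluid}. Let $k$ be the number of groups that
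are at least half zeros in the sorted array, and write $z=z_k$. Then
\begin{equation}\label{mass}
\sum_{i\le k}\rho_i=z+O(1),\qquad \sum_{i>k}(1-\rho_i)=z+O(1),\qquad
z_b\le z+O(1)\ \text{ for all }b.
\end{equation}
The bound on the escape rate is the following claim:
\begin{equation}\label{claim}
\text{if }z(t_0)=Z\ge\ell^3,\text{ then }z(t_0+60+2\ln D)=O(Z/\ell).
\end{equation}
It will be used only for $t_0=O(D\log D)$, well within the range of
Lemma~\ref{fluid}. We prove it in the first three steps below, shifting time so
that $t_0=0$. Since $z$ does not increase, $z\le Z$ throughout.

The derivative of a maximum of finitely many piecewise linear functions is,
almost everywhere, the derivative of a maximizer. We will combine this with an
immediate consequence of the definition of $H_i$:
\begin{equation}\label{maxp}
\begin{aligned}
\rho_j\le\rho_i+1/\ell\ \text{ for all }|j-i|\le\ell&\ \Longrightarrow\ H_i\le1/\ell,\\
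\rho_j\ge\rho_i-1/\ell\ \text{ for all }|j-i|\le\ell&\ \Longrightarrow\ H_i\ge-1/\ell.
\end{aligned}
\end{equation}
Note that $K/\ell=o(1/D)$.

\subsubsection{The densities become roughly increasing}
Let
\[
\omega=\max_{1\le i<j\le B}
\Bigl\{\rho_i-\rho_j-\Bigl(1-\frac{j-i}{\ell^2}\Bigr)_+\Bigr\}.
\]
Suppose that $\omega\ge1/4$ and that $(i,j)$ is a maximizer. Then
$\rho_i-\rho_j\ge1/4$ and $j-i\ge\ell^2/4>2\ell$. Moving $i$ or $j$ by at most
$\ell$ changes the last term by at most $1/\ell$. So \eqref{maxp} gives
$H_i-H_j\le2/\ell$.

Either $i<c'$ or $j>c'$. Since $\rho_i$ and $1-\rho_j$ are at least $1/4$, in
both cases $f_j-f_i\le1-J(1/4)+O(\eta)=o(1)$.

Likewise, either $i<c$ or $j-1>c$. In the first case
$T_i\le\frac1{10}-\rho_i+O(\eta)$ and $T_j\ge-\rho_j$. In the second,
$T_i\le1-\rho_i$ and $T_j\ge\frac9{10}-\rho_j-O(\eta)$.

By \eqref{ode} we obtain $\dot\omega\le\frac1{10}-\frac14+o(1)\le-\frac18$.
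Hence $\omega\le1/4$ for all $t\ge6$.

Put $\gamma_i=\rho_i^-+1-\rho_i^+\ge0$. If $\gamma_i<1/4$, then one of the
$\ell$ densities after $i$ exceeds $3/4$, and one of the $\ell$ densities before
$i$ is below $1/4$. Two such indices at distance at least $\ell^2+2\ell$ would
force $\omega>1/2$. Therefore
\begin{equation}\label{few}
\#\{1\le i\le B:\gamma_i<1/4\}\le2\ell^2\qquad(t\ge6).
\end{equation}

\subsubsection{Conservation locates the threshold point $c$}
Let $V=\sum_{i=1}^{B-1}|\delta_i|$ and
$\varepsilon_i=p_i-\mathbf 1\{i>c\}-\phi_i/20$. By Lemma~\ref{threshold}(a) and
\eqref{mass},
\[
\sum_i|\varepsilon_i|\le(2Z+|c-k|)/\ell+O(1).
\]
Now sum \eqref{phi} over $1\le i\le B$. We have $\sum\phi_i=O(\eta)$,
$\sum\rho_i=B-k+O(1)$ and $\sum p_i=B-c+\sum\varepsilon_i+O(\eta)$. Hence
$|c-k|\le V+\sum|\varepsilon_i|+O(1)$. The two bounds together give
\begin{equation}\label{locate}
|c-k|+\sum_i|\varepsilon_i|=O(V+Z/\ell).
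\end{equation}

It remains to show that $V$ becomes small. We bound the variation in $i$ of each
term of \eqref{ode}. By \eqref{phi},
\[
\tfrac{21}{20}\,p_i=\mathbf 1\{i>c\}+\tfrac1{20}(\rho_i+p_i\delta_i)+\varepsilon_i .
\]
So \eqref{locate} yields $\sum|p_{i+1}-p_i|=O(V+Z/\ell)$, and consequently
\[
\sum_i|T_{i+1}-T_i|=O(V+Z/\ell).
\]

Up to errors $O(\eta)$, the $f_i$ are nonnegative before $c'$, are nonpositive
after $c'$, and sum to zero. If $c'\le k$, their sum before $c'$ is $O(KZ)$ by
\eqref{mass}. If $c'>k$, the same holds for their sum after $c'$. Thus
$\sum|f_i|=O(KZ)$, and Lemma~\ref{threshold}(b) gives
\[
\sum_i|f_{i+1}-f_i|\le2KV+O(KZ/\ell).
\]

Finally, since $H_i=\rho_i^--\gamma_i\rho_i$,
\[
H_{i+1}-H_i=-\gamma_i\delta_i+(1-\rho_{i+1})(\rho^-_{i+1}-\rho^-_i)
+\rho_{i+1}(\rho^+_{i+1}-\rho^+_i).
\]
Comparing $\rho_i$ with $\mathbf 1\{i>k\}$ and using \eqref{mass}, we get
\[
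\sum_i|\rho^\pm_{i+1}-\rho^\pm_i|
\le\frac1\ell\sum_{i\in\mathbb Z}|\rho_{i+\ell}-\rho_i|=O(Z/\ell).
\]
By \eqref{few}, $\sum\gamma_i|\delta_i|\ge(V-2\ell^2)/4$ for $t\ge6$. As
$\ell^2\le Z/\ell$, these estimates add up to
\[
\dot V\le-4KV+2KV+O(V)+O(KZ/\ell)\le-KV+O(KZ/\ell).
\]
Since $V(6)=O(Z)$ and $e^{-K}\le1/\ell$, we have $V=O(Z/\ell)$ for $t\ge7$. By
\eqref{locate}, there is an absolute constant $C\ge1$ such that
\begin{equation}\label{close}
|c-k|\le h/2\quad\text{for }t\ge7,\qquad\text{where }h=CZ/\ell\ge\ell^2 .
\end{equation}

\subsubsection{The misplaced entries become sparse and escape}
Let $\psi(x)=(2-x/h)_+$. With maxima taken over all integers in the stated
ranges, put
\[
s_-=\max_{i\le k}\{\rho_i-\psi(k-i)\},\qquad
s_+=\max_{i>k}\{1-\rho_i-\psi(i-k)\},\qquad s=s_-+s_+ .
\]
Both $s_-$ and $s_+$ lie in $[0,1]$. Let $t\ge7$. If $s_->0$, a maximizer $i$
satisfies $1\le i<k-h$, so $i<c$ by \eqref{close}. The first hypothesis in
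\eqref{maxp} holds at $i$, because $\ell/h\le1/\ell$. Hence $H_i\le1/\ell$, and
Lemma~\ref{threshold}(a) gives $T_i\le-\rho_i/2+O(1/\ell)$. Since
$\rho_i\ge s_-$,
\[
\dot s_-\le-\frac{s_-}2+o(1/D)+
\begin{cases}-J(s_-)&\text{if }c'\ge k,\\ 1&\text{if }c'<k.\end{cases}
\]
This also holds almost everywhere on the set where $s_-=0$, as $\dot s_-=0$
there. The same inequality holds for $s_+$ with the two cases exchanged. Write
$s_*=s_-$ if $c'\ge k$ and $s_*=s_+$ otherwise. Adding the two inequalities,
\begin{equation}\label{sparse}
\dot s\le-\frac s2+1-J(s_*)+o(1/D)
\le-\frac s2+\frac3D+\frac1{K(s_*+1/K)} .
\end{equation}

Next we bound the flux across the right end of $G_k$. Suppose that $c'\ge k$.
For $i\le k-2h$ we have $\rho_i\le s_*$, and hence
$J(\rho_i)\ge\rho_i/(2(s_*+1/K))$. These $\rho_i$ sum to at least $z-3h$. The
other $f_i$ with $i\le k$ sum to at least $-2$. So \eqref{cross} gives
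\[
-\dot z\ge\frac{z-3h}{2(s_*+1/K)}-3 .
\]
If $c'<k$, the same bound follows from the indices $i\ge k+2h$, because the
$f_i$ sum to zero. Put $y=\ln(Z/z)$. As long as $z\ge12h$, we conclude that
\begin{equation}\label{speed}
\dot y\ge\frac1{4(s_*+1/K)}\qquad\text{and}\qquad 0\le y\le\ln\ell\le D .
\end{equation}
The last term of \eqref{sparse} is then at most $4\dot y/K$. Integrating,
\[
s(t)\le2e^{-(t-7)/2}+\frac6D+\frac{4y}K\le2e^{-(t-7)/2}+\frac{10}D .
\]
For $t\ge7+2\ln D$ this gives $s\le12/D$, and so $\dot y\ge D/52$. By
\eqref{speed}, this cannot last for more than $52$ units of time. Hence
$z\le12h=O(Z/\ell)$ at time $60+2\ln D$, which proves \eqref{claim}.

\subsubsection{Conclusion}
Initially $z\le B=2^d$. Each application of \eqref{claim} lowers $\log z$ by
$D-O(1)$. After $O(D)$ applications, which take time $O(D\log D)$, we have
$z\le\ell^3$. By \eqref{mass}, $z_b=O(\ell^3)$ for every $b$.

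Fix $b$. Both $\sum_{i\le b}\rho_i$ and $\sum_{i>b}(1-\rho_i)$ are at least
$z_b-\eta$, and $J(x)\ge\frac14\min(Kx,1)$. Apply Lemma~\ref{threshold}(b) to
the indices $i\le b$ if $c'>b$, and to the indices $i>b$ otherwise. With
\eqref{cross} this gives
\[
-\dot z_b\ge\tfrac14\max\{z_b,\min(Kz_b,1)\}-O(B^{-11}).
\]
Thus $z_b$ falls to $1$ in time $O(D)$, then to $1/K$ in time $O(1)$, and then
to $B^{-8}$ in time $O(d/K)=O(1)$. At the next multiple of $\Delta$ we apply
Lemma~\ref{finish}. The total time is $O(D\log D+\lambda)$, and the failure
probability is at most $e^{-B}+O(n^{-4})\le n^{-3}$.
\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{main}}
Define a rule $\mathcal R(m)$ for $m\le n$ recursively. If $m\le2^\lambda$, give
$(x,y)$ the rate $\lambda/(y-x)$; the total rate is
$O(m\lambda\log m)=O(m\log n)$. Otherwise take the rule of Lemma~\ref{level} and
add a copy of $\mathcal R(g)$ on each of its intervals.

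Let $n=m_0>m_1>\cdots$ be the lengths that occur in $\mathcal R(n)$. The numbers
$\log m_j$ decrease geometrically, so there are $O(\log\log n)$ levels. The
total rate is
\[
\Lambda=O\Bigl(n\log n+n\sum_j(\log m_j+\lambda)\Bigr)=O(n\log n).
\]

Fix a zero-one input. Suppose the array is sorted except inside one interval,
and is not yet fully sorted. Then it has only zeros before that interval and
only ones after it. From then on only the copy of $\mathcal R(g)$ on that
interval has any effect. We may therefore apply Lemma~\ref{level} level by
level, and Lemma~\ref{harmonic} at the end. With probability
$1-O(n^{-3}\log\log n)$, the input is sorted by time
\[
\tau=O\Bigl(\sum_j\bigl(\sqrt{\log m_j}\,\log\log n+\lambda\bigr)\Bigr)
=O\bigl(\sqrt{\log n}\,\log\log n\bigr).
\]

Comparators commute with thresholding the entries. A permutation is therefore
sorted as soon as its $n-1$ thresholded arrays are. By the union bound, this
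happens by time $\tau$ except with probability $O(n^{-2}\log\log n)$.

The successive comparators that fire are independent samples from the static
rule obtained by dividing all rates by $\Lambda$. Except with probability
$e^{-\Lambda\tau/3}$, at most $2\Lambda\tau$ of them fire by time $\tau$. A
sorted array stays sorted, so $2\Lambda\tau=O(n(\log n)^{3/2}\log\log n)$ steps
suffice. \hfill$\blacksquare$

\section{Appendix}\label{app}
\subsection{Proof of Lemma~\ref{harmonic}}
Let $N$ be the number of pairs $x<y$ with a one at $x$ and a zero at $y$.
Exchanging such a pair lowers $N$ by exactly $y-x$. Hence
$\frac{d}{dt}\mathbb EN\le-\lambda\,\mathbb EN$, and
$\mathbb P(N>0)\le n^2e^{-\lambda t}$. Take $t=6\ln n/\lambda=O(\lambda)$.
\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{threshold}}
In a steady state, the total flux into any set of nodes equals the total flux
out of it. In particular $\sum\phi_i=\sum f_i=0$. In either tree, the flux
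entering from the groups at a given leaf passes through an edge of rate $1$, and
so does the flux leaving to the groups. Both are therefore at most $1$, and
$|f_i|\le1$.

Call a vertex $I$ \emph{low} if $u_I\le1/2$, and \emph{high} if $a_I\ge1/2$.
Reverse all edges, replace each density $x$ by $1-x$, and exchange left with
right. This preserves fluxes. It exchanges entries with exits, inlets with
outlets, and low with high. Each statement about low vertices therefore has a
mirror image for high vertices. Below, a subtree includes the chains and nodes
$p_i$ attached to it.

\subsubsection{Existence of the threshold point}
Let $I,I'$ be left and right siblings. The subtree of $I$ receives at most
$16|I|$ from its parent and at most $|I|$ from the groups. The edge
$u_I\to a_{I'}$ thus carries at most $17|I|$, that is,
$2^{11}u_I(1-a_{I'})\le17$. Hence \emph{$I$ is low or $I'$ is high}.

It also follows that every entry node $a_I$ receives at most $33|I|$. If $I$ is
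low, the edge $a_I\to u_I$ carries at least $2^{10}|I|a_I$, and so $a_I\le1/16$.

Let $P$ be low, with one or two children $I$, which have equal $|I|$. The union
of their subtrees receives at most $\sum_I|I|(16a_P+1)\le2\sum_I|I|$. It sends
at least $8\sum_I|I|u_I$ to $u_P$. Hence $\sum_Iu_I\le1/2$, so \emph{the children
of a low vertex are low}. By symmetry, the children of a high vertex are high.

Descend from the root of the binary tree, going right if the left child is low
and left otherwise. We arrive at a leaf, which we call $c$ in the linear tree
and $c'$ in the saturating tree. All leaves before it, and the paths below them,
are low. All leaves after it, and the paths below them, are high.

By symmetry it suffices to treat a low path. If $I$ is a vertex of the path with
parent $P$, then $a_I$ is fed only by $a_P$, so $2^{10}a_I\le16a_P$. After $3d$
steps we get $a_{Z_i}\le B^{-18}$. The flux through the inlet is therefore
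between $0$ and $160DB^{-18}\le\eta/10$.

\subsubsection{Part (a)}
Let $i<c$, and let $F\ge0$ be the flux through the outlet. Then
$0\le F-\phi_i\le\eta/10$, so $F\le\rho_i+\eta/10\le2$. Put $\beta=1-1/D$ and
$v_j=D\alpha_jy_j$. The flux equations of the outlet are
\[
F=v_j(1-x_{j+1}),\qquad F=\alpha_jx_j-v_j(1-\beta x_j).
\]
Their sum gives $\alpha_jx_j-2F=v_j(x_{j+1}-\beta x_j)$. Let
$\xi_j=x_j-\beta^jF/20$. Since $\alpha_j\beta^j=40$, this becomes
\[
(\alpha_j+\beta v_j)\,\xi_j=v_j\,\xi_{j+1}.
\]
Run this recursion in reverse, starting from $x_D\le1/2$ and $|\xi_D|\le1/2$. If
$x_{j+1}\le1/2$ and $|\xi_{j+1}|\le1/2$, then $v_j\le2F$, and so
\[
|\xi_j|\le\frac F{20}|\xi_{j+1}|\le\frac1{10}|\xi_{j+1}|,\qquad
x_j\le\frac1{10}+\frac1{20}\le\frac12 .
\]
By induction, $|p_i-F/20|=|\xi_0|\le10^{-D}F\le F/\ell$. Both inequalities for
$i<c$ follow.

\subsubsection{Part (b)}
Let $i<c'$, and let $F\le1$ be the flux through the outlet, so that
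$0\le F-f_i\le\eta/10$. Going backwards from $x_{D+1}\le1/2$,
\[
x_j=\frac{F}{D(1-x_{j+1})}\le\frac2D\qquad(1\le j\le D).
\]
Eliminating $x_0$ from $F=K\rho_i(1-x_0)=x_0(1-x_1)$ gives
\begin{equation}\label{sat}
F=\frac{K\rho_i(1-x_1)}{K\rho_i+1-x_1}.
\end{equation}
Hence $J(\rho_i)\le F\le K\rho_i$.

Suppose also $i+1<c'$, and mark the quantities of its outlet with primes. For
$1\le j\le D$,
\[
|x_j-x_j'|\le\frac2D|F-F'|+\frac{4F}D|x_{j+1}-x'_{j+1}| .
\]
As $D\ge8$, iteration gives $|x_1-x_1'|\le\frac12|F-F'|+F/\ell$. The function
$ab/(a+b)$ is $1$-Lipschitz in each variable, so \eqref{sat} gives
$|F-F'|\le K|\delta_i|+|x_1-x_1'|$. Thus $|F-F'|\le2K|\delta_i|+2F/\ell$, which
implies the last assertion. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{fluid}}
Consider one window of length $\Delta$ and condition on the array at its start.
For a bundle $e$ of (R1) or (R2), let $r_e$ be its rate and $\Phi_e(t)$ the
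current rate at which it moves ones. There are at most $B^{24}$ such bundles,
and $\sum_er_e\le gB^2$.

\subsubsection{Concentration}
We use Bernstein's inequality for counting processes: if the compensator is at
most $g$, then for $\xi\le g$ the process stays within $\xi$ of it except with
probability $2e^{-\xi^2/(4g)}$. Take $\xi=gB^{-80}$ and recall that
$g\ge B^{200}$. Together with Poisson tail bounds, this shows that the following
hold except with probability $e^{-B^{30}}$.
\begin{itemize}
\item Throughout the window, the number of ones moved by each $e$ is within
$gB^{-80}$ of $\int\Phi_e\,dt$.
\item The comparators of (R3) touching a given pool fire at most $2wB^2\Delta$
times.
\item The comparators with exactly one end in a given group fire at most
$2gB\Delta$ times.
\item The comparators of (R3) other than the collectors fire $O(gB^{-4}\Delta)$
times.
\end{itemize}
There are $B^{21}$ windows, so all these events hold in all windows with
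probability at least $1-e^{-B}$.

By the third item, each group density varies by $O(B^{-19})$ in a window.
Between two moves of the same collector, its position $\bot_i$ or $\top_i$ must
be reset by a comparator counted in the fourth item. Hence (R3) makes
$O(gB^{-4}\Delta)$ moves in all.

\subsubsection{The trees behave as in a steady state}
Fix a steady state of each tree for the group densities at the start of the
window. It defines $p_i$, $f_i$, $c$ and $c'$ for the whole window. As $\rho$
varies by only $O(B^{-19})$, the relations of Lemma~\ref{threshold} stay valid
up to a further error $\eta$.

Give each pool $v$ the steady density $\bar x_v$ of its node, and let
$\bar\Phi_e$ be the corresponding rates of moves. These balance at every pool
except those numbered $1$ or $Q$. The absolute imbalances there add up to at
most $2gB^2/Q$.

Let $x_v(t)$ be the actual density of $v$. Define $\tilde x_v(t)$ by starting
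from the actual density and integrating
\[
w\,\frac{d\tilde x_v}{dt}=\sum_{e\text{ into }v}\Phi_e-\sum_{e\text{ out of }v}\Phi_e .
\]
Degrees are bounded, so the first two items give
$|\tilde x_v-x_v|=O(B^{-18})$. Put $\zeta_v=\tilde x_v-\bar x_v$ for pools, and
$\zeta_v=0$ for groups. We have the identity
\[
x(1-y)-\bar x(1-\bar y)=(1-y)(x-\bar x)-\bar x(y-\bar y).
\]
For a bundle $e$ from $v$ to $v'$ it gives
\[
\Phi_e-\bar\Phi_e=A_e\zeta_v-A'_e\zeta_{v'}+O(r_eB^{-18}),\qquad A_e,A_e'\ge0 .
\]
Apart from the imbalances just mentioned, the derivative of $w\sum_v|\zeta_v|$
is almost everywhere
\[
\sum_e(\operatorname{sgn}\zeta_{v'}-\operatorname{sgn}\zeta_v)(\Phi_e-\bar\Phi_e),
\]
where the sum is over the bundles of (R2). Up to $O(r_eB^{-18})$, a bundle
between two pools contributes at most $0$, and a bundle between a pool and a
group contributes $-|\Phi_e-\bar\Phi_e|$. At the start of the window,
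$w\sum_v|\zeta_v|\le wB^{22}\le gB^{-38}$. Integrating over the window,
\begin{equation}\label{access}
\sum_{\substack{e\text{ in (R2)}\\ \text{touching a group}}}
\int|\Phi_e-\bar\Phi_e|\,dt
\le gB^{-38}+O(gB^{-16}\Delta)=O(gB^{-16}\Delta).
\end{equation}

\subsubsection{The two relations}
By \eqref{access} and the first item, the two trees add $g\Delta T_i$ and
$-g\Delta f_i$ ones to $G_i$, with errors whose sum over $i$ is
$O(gB^{-16}\Delta)$. To the same accuracy, (R1) adds $16Kg\Delta H_i$. The moves
of (R3) were bounded above. Dividing by $g\Delta$ proves \eqref{ode}.

Now count the ones that the saturating tree carries across the right end of
$G_b$. By conservation, their number is its net intake from $G_1,\dots,G_b$,
corrected by the change in the contents of its pools on the left and by the
moves of (R3) at those pools. These corrections are at most
$wB^{22}(1+2B^2\Delta)=O(gB^{-18}\Delta)$. All other comparators can only lower
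the excess further. This proves \eqref{cross}. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{finish}}
Put $M=gB^{-8}$, so that $\theta=B^2M$, and let $k$ be as in
Section~\ref{proofs}. Excesses never increase. Hence at all times each $G_i$
with $i<k$ contains at most $M$ ones, and $G_k$ contains at most $g/2+M$. In
particular, each of $G_1,\dots,G_k$ is at least one third zeros.

\subsubsection{Clearing the positions before $G_k$ and after $G_{k+1}$}
For $0\le i<k$ put $s=k-i-\frac12$. Give a one the weight $s+\frac12$ in $G_i$,
the weight $0.9s$ at $\bot_i$, and the weight $s$ elsewhere in $S_i$. From $G_k$
onwards the weight is $0$. Let $W$ be the total weight. Only a move starting at
some $\bot_i$ can increase $W$.

Suppose $\bot_i$ holds a one. It moves within $S_i$ at rate at most $2\theta$,
gaining $0.1s$. It moves to $G_k$ at rate at least $\theta/3$, losing $0.9s$.
There are $\lfloor s/2\rfloor$ groups with weight in $[1,s/2]$; it moves to each
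at rate at least $\theta/3$, losing at least $0.4s$. Among the groups on its
right, those with weight above $0.9s$ number at most $\lfloor s/2\rfloor$: there
are none if $s\le5$, and at most $0.1s+\frac12$ otherwise. It moves to each of
them at rate at most $\theta$, gaining at most $0.1s$. Its total contribution to
the drift of $W$ is therefore at most $-\theta s/10$. The weight in
$G_i\cup\{\bot_i\}$ is at most $2s(M+1)$, so this contribution is at most
$-\lambda$ times that weight.

If $\bot_i$ holds a zero, each one in $G_i$ moves there at rate $\lambda$ and
loses at least a tenth of its weight. Finally, each one in
$S_i\setminus\{\bot_i\}$ moves to $G_k$ at rate at least $\lambda/3$ and loses
all its weight.

Altogether $\frac d{dt}\mathbb EW\le-\frac{\lambda}{10}\mathbb EW$. Initially
$W\le n^2$, and $W\ge0.45$ unless $W=0$. So after time
$O(\ln n/\lambda)=O(\lambda)$, except with probability $n^{-4}$, all positions
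before $G_k$ hold zeros. By the mirror argument, all positions after $G_{k+1}$
hold ones. Both properties persist. (The first is vacuous if $k=0$ and the
second if $k=B$; below, a missing group is read as empty.)

\subsubsection{Separating the remaining pieces}
Consider the four boundaries between $G_k$, $\bot_k$, the interior of $S_k$,
$\top_k$ and $G_{k+1}$. Each has excess at most $2M$. Let $W'$ be the sum of the
four excesses. We check that moves across these boundaries occur at a total rate
at least $\lambda$ times the largest excess.
\begin{itemize}
\item If $\bot_k$ and $\top_k$ both hold zeros, every one to the left of
$G_{k+1}$ moves to one of them at rate at least $\lambda$.
\item If both hold ones, the mirror statement applies to the zeros to the right
of $G_k$.
\item If they hold $1$ and $0$, they are exchanged at rate $\theta\ge2\lambda M$.
\item If they hold $0$ and $1$, the first two excesses are at most the number of
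ones in $G_k$, and the last two are at most the number of zeros in $G_{k+1}$.
The collectors move each of these entries at rate $\lambda$.
\end{itemize}
Thus $\frac d{dt}\mathbb EW'\le-\frac\lambda4\mathbb EW'$. After a further time
$O(\lambda)$ we have $W'=0$, except with probability $n^{-4}$.

The array is now sorted except possibly inside one of $G_k$, $G_{k+1}$ and the
interior of $S_k$. In the last case, Lemma~\ref{harmonic} sorts that interior in
time $O(\lambda)$. \hfill$\blacksquare$

\end{document}
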